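\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\newcommand{\bbe}{\mathbb{E}}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inn}[1]{\langle #1\rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Bohr}{Bohr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Roth's theorem beyond the logarithmic barrier]{A short proof of Roth's theorem beyond the logarithmic barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

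\begin{abstract}
We give a short proof, from first principles, of the theorem of Bloom and Sisask that a subset of $\{1,\ldots,N\}$ free of three-term arithmetic progressions has size $O(N/(\log N)^{1+c})$. The proof uses neither almost-periodicity nor Chang's lemma, and gives the bound $N/(\log N)^{2-o(1)}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a simple proof of the following quantitative form of Roth's theorem \cite{Ro}.

\begin{theorem}\label{main}
Let $N\geq 3$. If $A\subset\{1,\ldots,N\}$ contains no solution to $x+y=2z$ with $x\neq y$, then
\[\abs{A}\ll \frac{(\log\log N)^8}{(\log N)^2}N.\]
In particular, $\abs{A}\ll_c N/(\log N)^{1+c}$ for every $c<1$.
\end{theorem}

The bound $N/(\log N)^{1+c}$, for a very small $c>0$, is due to Bloom and Sisask \cite{BS20}. Their proof is a long study of the additive structure of large spectra, extending work of Bateman and Katz \cite{BK}. Any such bound settles the three-term case of Erd\H{o}s's conjecture on arithmetic progressions.

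\begin{corollary}[Bloom--Sisask]
If $A\subset\bbn$ has no non-trivial three-term progression then $\sum_{n\in A}1/n$ converges.
\end{corollary}
\begin{proof}
By Theorem~\ref{main}, the elements of $A$ in $[2^j,2^{j+1})$ contribute $O(j^{-3/2})$.
\end{proof}

A second proof was found by Kelley and Meka \cite{KM}, who obtained the far stronger bound $N\exp(-c(\log N)^{1/12})$. The exponent $1/12$ was raised to $1/9$ by Bloom and Sisask \cite{BS23b} and to $1/6-o(1)$ by Raghavan \cite{Ra}, and a bound of the same shape for progressions of any fixed length is announced in \cite{OA}.

The simplest earlier proof of the Bloom--Sisask theorem that we know of is the Kelley--Meka argument as presented in \cite{BS23a}. Its first half is elementary, and ends with a form of dependent random choice called sifting. Its second half applies an almost-periodicity theorem of Schoen and Sisask \cite{SS}, which rests on the sampling method of Croot and Sisask \cite{CS} and on a version of Chang's lemma \cite{Ch} for Bohr sets. (See \cite{Fe} for a recent sharpening of this method.)

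We keep sifting and dispense with the second half. The new observation is that the relevant convolution with the sifted set has a Fourier series with small $\ell^1$ norm, by the Cauchy--Schwarz inequality, and that this is already enough. We expand a power of that function into Riesz products and read off a density increment. The use of Riesz products is adapted from Lee's proof \cite{Le} of a lemma of Bloom \cite{Bl}. We do not recover the Kelley--Meka bound, but we quote no results beyond Fourier inversion, Parseval's identity and H\"older's inequality.

Section~\ref{notation} fixes notation, and Section~\ref{sketch} outlines the argument in $\bbf_3^n$ and records the origin of each step. The proof occupies Sections~\ref{bohr} to \ref{conclude}. In Section~\ref{remarks} we show that repeating one of the steps replaces the exponent $2$ in Theorem~\ref{main} by any constant.

\section{Basic notation}\label{notation}

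From now on $G$ is a finite abelian group of odd order and $\widehat G$ is its group of characters. The density of $A$ in a set $B\supset A$ is $\abs{A}/\abs{B}$, and $2\cdot A=\{2a:a\in A\}$. Implied constants are absolute unless a subscript says otherwise.

\subsection*{Normalisations}
We sum over $G$ and average over $\widehat G$, so that
\[f*g(x)=\sum_y f(y)g(x-y),\qquad \widehat f(\gamma)=\sum_x f(x)\overline{\gamma(x)},\]
and $\inn{f,g}=\sum_x f(x)\overline{g(x)}=\bbe_\gamma\widehat f(\gamma)\overline{\widehat g(\gamma)}$. Norms on $G$ use counting measure. For non-empty $S\subset G$ we put $\mu_S=1_S/\abs{S}$. If $B=-B$ then $1_A*\mu_B(x)$ is the density of $(A-x)\cap B$ in $B$.

\subsection*{Two Fourier averages}
For non-empty $A\subset G$ let
\[F_A(x)=1_A*\mu_{-A}(x)=\sum_\gamma w_A(\gamma)\gamma(x),\qquad\text{where}\qquad w_A(\gamma)=\frac{\abs{\widehat{1_A}(\gamma)}^2}{\abs{A}\abs{G}}.\]
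The weights $w_A(\gamma)$ are non-negative and sum to $F_A(0)=1$. For non-empty $S\subset G$ define the positive quantities
\begin{align*}
W_1(A,S)&=\sum_\gamma w_A(\gamma)\abs{\widehat{\mu_S}(\gamma)},\\
W_2(A,S)&=\sum_\gamma w_A(\gamma)\abs{\widehat{\mu_S}(\gamma)}^2=\bbe_{x,y\in S}F_A(x-y).
\end{align*}
The bound $\abs{\widehat{\mu_S}}\leq1$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{cs}
W_2(A,S)\leq W_1(A,S)\leq W_2(A,S)^{1/2}\leq 1.
\end{equation}

\section{Sketch of the proof}\label{sketch}

As in \cite{BS20}, we prove a lower bound for the normalised count
\[T(A)=\abs{G}^{-2}\,\abs{\{(x,y,z)\in A^3:x+y=2z\}}.\]
The following statement contains the bound $T(A)\geq\exp(-O(\alpha^{-1+c}))$ obtained there.

\begin{theorem}\label{count}
Every set $A$ of density $\alpha>0$ in a finite abelian group of odd order satisfies
\[T(A)\geq\exp\bigl(-O(\alpha^{-1/2}\log^4(2/\alpha))\bigr).\]
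\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Theorem~\ref{count}]
Regard $A$ as a subset of $\bbz/(2N+1)\bbz$, of density $\alpha$, say. This creates no new progressions, so $T(A)\leq 1/N$. We may assume that $\alpha\geq(\log N)^{-2}$. Theorem~\ref{count} then gives $\log N\ll\alpha^{-1/2}(\log\log N)^4$, which rearranges to the required bound.
\end{proof}

The rest of this section is motivation only. Let $A\subset\bbf_3^n$ have density $\alpha$ and very few progressions. We find a density increment in three steps.

\subsection*{Few progressions make $W_1$ large}
Let $C=2\cdot A$. The terms in the Fourier expansion of $\inn{1_A*1_A,\mu_C}/\abs{A}$ have absolute values $w_A(\gamma)\abs{\widehat{\mu_C}(\gamma)}$. The trivial character contributes $\alpha$ and the others must almost cancel it, so $W_1(A,C)$ is at least about $2\alpha$.

\subsection*{Sifting turns $W_1$ into $W_2$}
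By H\"older's inequality, $F_A$ has normalised $L^p$ norm at least about $2\alpha$ for some $p\ll\log(2/\alpha)$. Intersecting $p$ suitable translates of $A$ then produces a set $S$ of density $e^{-q}$, with $q\ll\log^2(2/\alpha)$, for which $W_2(A,S)$ is at least about $2\alpha$.

\subsection*{Riesz products turn $W_2$ into density}
Write $W_i=W_i(A,S)$ and $h=F_A*\mu_S$. The mean of $h$ on $S$ is $W_2$, and the coefficients of its Fourier series have $\ell^1$ norm $W_1$. Hence $g=h+2W_1$ is a non-negative combination of the positive functions $2+\re(\omega\gamma)$, where $\abs{\omega}=1$. It follows that $g^j$ is a non-negative combination of indicator functions of affine subspaces of codimension at most $j$.

Suppose that $A$ has density at most $\sigma$ on every affine subspace of codimension at most $k$. The same bound holds for the mean of $h$, which is an average of translates of $1_A$. So $\bbe\, g^{j+1}\leq(\sigma+2W_1)\bbe\, g^j$ for $j<k$, and
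\[e^{-q}(W_2+2W_1)^k\leq\bbe\, g^k\leq(\sigma+2W_1)^k.\]
This forces $\sigma\geq0.9W_2$ once $k$ is a large multiple of $qW_1/W_2$. By \eqref{cs} we have $W_1/W_2\leq\alpha^{-1/2}$. The density therefore increases by a constant factor at a cost of $O(\alpha^{-1/2}\log^2(2/\alpha))$ in codimension. A cost of $\alpha^{-1}$ would correspond to the logarithmic barrier, so it is the square root in \eqref{cs} that takes us past it.

\subsection*{Comparison to earlier arguments}
Sifting is due to Kelley and Meka \cite{KM}; the weighted identity through which we use it also appears in \cite{Ra}. The passage from $W_1$ to an $L^p$ norm by discarding phases is taken from a remark in \cite[Section 1]{BS23a}, and we localise it with a positive definite measure as that paper does. Together with Lemma~\ref{few} it replaces the `unbalancing' step of \cite{KM}.

The third step is a relative of Bloom's lemma on large spectra \cite{Bl}, which Lee \cite{Le} derived by approximating a density by a combination of Riesz products. We need to test against only one function, and so can use the recursion above in place of his entropy maximisation. The recursion transfers to Bohr sets with no need for dissociated sets. Fourier $\ell^1$ norms were bounded in terms of $W_2$, as an input to almost-periodicity, in \cite{BS23b,Ra}. Regular Bohr sets, and the device of finding a translate that is dense at two scales, come from Bourgain \cite{Bo}.

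\section{Bohr sets}\label{bohr}

Fix a parameter $M$ larger than a suitable absolute constant, and put $\kappa=M^{-4}$. Eventually $M$ will be a constant multiple of $1/\alpha$. Implied constants do not depend on $M$.

\begin{definition}[Bohr sets and regularity]
For $\Gamma\subset\widehat G$ and $\rho>0$, the Bohr set with frequency set $\Gamma$, rank $\abs{\Gamma}$ and width $\rho$ is
\[B=\Bohr_\rho(\Gamma)=\{x\in G:\abs{\arg\gamma(x)}\leq\rho\text{ for all }\gamma\in\Gamma\},\]
where arguments lie in $(-\pi,\pi]$. We write $B_\tau=\Bohr_{\tau\rho}(\Gamma)$, and call $B$ \emph{regular} if $\abs{B_{1+\kappa}}\leq(1+M^{-2})\abs{B}$.
\end{definition}

Bohr sets are symmetric, and $B_\tau+B_{\tau'}\subset B_{\tau+\tau'}$. Doubling is an automorphism of $G$, so $2\cdot B$ is a Bohr set with the same rank and width as $B$, and is regular if $B$ is. If $B$ is regular and $t\in B_\kappa$ then $\abs{(B+t)\setminus B}\leq M^{-2}\abs{B}$. Hence
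\begin{equation}\label{inv}
\norm{\mu_B*\mu_X-\mu_B}_1\leq2M^{-2}\qquad\text{for all non-empty }X\subset B_\kappa.
\end{equation}

\begin{lemma}\label{bohrlemma}
Let $B$ be a Bohr set of rank $d\leq M$ and width $\rho\leq1$. Then $\abs{B}\geq(\rho/8)^d\abs{G}$, and $B_\tau$ is regular for some $\tau\in[\frac12,1]$.
\end{lemma}
\begin{proof}
Cut $[-\pi,\pi]$ into at most $8/\rho$ intervals of length at most $\rho$, and classify $x\in G$ according to the intervals containing $\arg\gamma(x)$ for $\gamma\in\Gamma$. Each class lies in a translate of $B$, which proves the first claim. Cutting $[-\rho,\rho]$ into four equal intervals shows in the same way that $\abs{B}\leq4^d\abs{B_{1/2}}$.

Let $\tau_j=\frac12(1+\kappa)^j$ and $J=\lfloor M^4/2\rfloor$, so that $\tau_J\leq1$. If no $B_{\tau_j}$ with $0\leq j<J$ were regular, we would have $\abs{B}/\abs{B_{1/2}}\geq(1+M^{-2})^J>4^M$, a contradiction.
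\end{proof}

\section{Density increments}\label{increments}

Theorem~\ref{count} follows by iterating the next proposition.

\begin{proposition}\label{prop}
Let $B$ be a regular Bohr set of rank $d\leq M/2$ and width $\rho\leq1$, and let $A\subset B$ have density $\alpha\geq4/M$. Then either
\begin{enumerate}
\item (many progressions) $T(A)\geq\frac18\alpha^3(\rho/M^9)^{2d}$, or
\item (density increment) $\norm{1_A*\mu_{B'}}_\infty\geq1.01\alpha$ for some regular Bohr set $B'$ of rank at most $d+O(\alpha^{-1/2}\log^2M)$ and width in $[\rho/M^{18},\rho]$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{count}]
Let $M=M_0/\alpha$, where $M_0$ is a large absolute constant. Start with $B=G$, a regular Bohr set of rank $0$ and width $1$. Whenever the second case of Proposition~\ref{prop} holds, replace $B$ by $B'$ and $A$ by the densest of the sets $(A-x)\cap B'$. This does not increase $T(A)$.

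After $j$ steps the density is at least $1.01^j\alpha$, so there are $O(\log M)$ steps. The width thus stays above $\exp(-O(\log^2M))$, and the rank is always
\[\ll\sum_{j\geq0}(1.01^j\alpha)^{-1/2}\log^2M\ll\alpha^{-1/2}\log^2M.\]
If $M_0$ is large enough then the rank never exceeds $M/2$, and the proposition continues to apply. The process must end in the first case, which gives $T(A)\geq\exp(-O(\alpha^{-1/2}\log^4M))$.
\end{proof}

We prove Proposition~\ref{prop} using three lemmas, one for each step of the sketch. We begin with the one that produces the increment.

\begin{lemma}\label{riesz}
Let $B$ be a regular Bohr set of rank $d$ and width $\rho\leq1$, and let $S\subset B$ have density at least $e^{-q}$, where $q\geq1$. Let $A\subset G$ be non-empty, and let $k$ be an integer such that
\[100q\,\frac{W_1(A,S)}{W_2(A,S)}\leq k\leq M-d.\]
Then there is a regular Bohr set $B'$, of rank at most $d+k$ and width in $[\rho/(2M^5),\rho]$, such that $\norm{1_A*\mu_{B'}}_\infty\geq0.9\,W_2(A,S)$.
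\end{lemma}
\begin{proof}
Suppose that there is no such $B'$. Write $W_i=W_i(A,S)$, and let
\[h=1_A*\mu_{-A}*\mu_S=\sum_\gamma w_A(\gamma)\widehat{\mu_S}(\gamma)\gamma\qquad\text{and}\qquad g=h+2W_1.\]
Then $h\geq0$ and $\bbe_{x\in S}h(x)=W_2$. Taking real parts, we find complex numbers $\omega_\gamma$ of modulus $1$ such that
\[g=\sum_\gamma w_A(\gamma)\abs{\widehat{\mu_S}(\gamma)}\,r_\gamma,\qquad\text{where}\qquad r_\gamma(x)=2+\re(\omega_\gamma\gamma(x))\geq1.\]
So $g^j$ is a non-negative linear combination of products $R=r_{\gamma_1}\cdots r_{\gamma_j}$. Put $Y_j=B_{1+\kappa(1-j/k)}$, so that $B_{1+\kappa}=Y_0\supset\cdots\supset Y_k=B$.

Fix one such product $R$, with $0\leq j<k$. Adjoin $\gamma_1,\ldots,\gamma_j$ to the frequency set of $B$, and use Lemma~\ref{bohrlemma} to choose a width in $[\kappa\rho/(2k),\kappa\rho/k]$ for which the resulting Bohr set $B'$ is regular. Then $Y_{j+1}-B'\subset Y_j$, and by our supposition
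\[\norm{h*\mu_{B'}}_\infty\leq\norm{1_A*\mu_{B'}}_\infty<0.9W_2.\]
Translation by $y\in B'$ changes each factor of $R$ by at most $\kappa/k$. As the factors are at least $1$, we have $R(x)\leq e^\kappa R(x-y)$ for all $x$. Therefore
\begin{align*}
\sum_{x\in Y_{j+1}}h(x)R(x)&\leq e^\kappa\,\bbe_{y\in B'}\sum_{x\in Y_{j+1}}h(x)R(x-y)\\
&\leq e^\kappa\sum_{z\in Y_j}h*\mu_{B'}(z)R(z)\leq0.94W_2\sum_{z\in Y_j}R(z).
\end{align*}
The two ends of this inequality do not involve $B'$ and are linear in $R$, so we may replace $R$ by $g^j$. This gives
\[\sum_{x\in Y_{j+1}}g(x)^{j+1}\leq(0.94W_2+2W_1)\sum_{x\in Y_j}g(x)^j\qquad(0\leq j<k).\]
Using H\"older's inequality on $S\subset Y_k$, and $\abs{Y_0}\leq2\abs{B}\leq2e^q\abs{S}$, we deduce that
\[(W_2+2W_1)^k\leq\bbe_{x\in S}\,g(x)^k\leq2e^q(0.94W_2+2W_1)^k.\]
Since $W_2+2W_1\leq3W_1$, it follows that
\[1\leq2e^q\Bigl(1-\frac{W_2}{50W_1}\Bigr)^k\leq2e^{-q}<1,\]
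a contradiction.
\end{proof}

\section{From few progressions to Fourier mass}\label{fourier}

Inside a Bohr set $B$, the part of the trivial character is played by the function $\alpha1_B$. The first step of the sketch then takes the following form.

\begin{lemma}\label{few}
Let $B$ be a regular Bohr set, let $A\subset B$ have density $\alpha>0$, and let $C\subset B_\kappa$ be non-empty. Then
\[W_1(A,C)+\frac{\inn{1_A*1_A,\mu_C}}{\abs{A}}\geq2\alpha-\frac{6\alpha^{1/2}}{M}.\]
\end{lemma}
\begin{proof}
Let $f=1_A$, $b=\alpha1_B$ and $v=\overline{\widehat{\mu_C}}$. Note that $\widehat b$ is real, as $B$ is symmetric. Expanding the trivial inequality $\abs{\widehat f-\widehat b}^2\abs{v}+\re((\widehat f-\widehat b)^2v)\geq0$ gives
\[\abs{\widehat f}^2\abs{v}+\re(\widehat f^{\,2}v)\geq\re\bigl((2\widehat f-\widehat b)\,\widehat b\,(\abs{v}+v)\bigr).\]
The average of the left-hand side over $\widehat G$ is $\abs{A}W_1(A,C)+\inn{1_A*1_A,\mu_C}$. On the right, $\abs{v}+v$ differs from $2$ by at most $2\abs{1-\widehat{\mu_C}}$. By the Cauchy--Schwarz inequality and Parseval's identity, the average of the right-hand side is therefore at least
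\[2\inn{2f-b,b}-2\norm{2f-b}_2\norm{b-b*\mu_C}_2.\]
Here $\inn{2f-b,b}=\alpha\abs{A}$ and $\norm{2f-b}_2^2=(4-3\alpha)\abs{A}$, while \eqref{inv} gives
\[\norm{b-b*\mu_C}_2^2\leq\alpha\norm{b-b*\mu_C}_1\leq2\alpha\abs{A}/M^2.\]
The lemma follows on dividing by $\abs{A}$, since $4\sqrt2<6$.
\end{proof}

\section{Sifting}\label{sifting}

The passage from $W_1$ to $W_2$ makes no reference to Bohr sets. It needs only two sumset bounds.

\begin{lemma}\label{sift}
Let $q\geq1$, and let $A,C,X\subset G$ be non-empty sets such that
\[\abs{A-X}\leq M\abs{A},\qquad\abs{C+X-X}\leq e^q\abs{C}\qquad\text{and}\qquad W_1(A,C)\geq1/M.\]
Then there is a set $S\subset X$, of density at least $M^{-O(q)}$, with
\[W_2(A,S)\geq0.9\,W_1(A,C).\]
\end{lemma}
\begin{proof}
Let $F=F_A$, $p=2\lceil10q\rceil$ and $m=(\bbe_{x,y\in X}F(x-y)^p)^{1/p}$. We first show that $m\geq0.95W_1(A,C)$. Choose $\omega_\gamma$ of modulus $1$ such that $H=\sum_\gamma\omega_\gamma w_A(\gamma)\gamma$ has mean $W_1(A,C)$ on $C$. As $p$ is even, we can multiply out to get
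\[\abs{H}^p=\sum_\gamma a_\gamma\gamma\qquad\text{and}\qquad F^p=\abs{F}^p=\sum_\gamma b_\gamma\gamma,\qquad\text{with }\abs{a_\gamma}\leq b_\gamma.\]
For every $z\in G$, therefore,
\[\bbe_{x,y\in X}\abs{H(z+x-y)}^p=\sum_\gamma a_\gamma\gamma(z)\abs{\widehat{\mu_X}(\gamma)}^2\leq\sum_\gamma b_\gamma\abs{\widehat{\mu_X}(\gamma)}^2=m^p.\]
Sum this over $z\in Z=C+X-X$. Since $C\subset Z+x-y$ for all $x,y\in X$, H\"older's inequality gives
\[\abs{C}\,W_1(A,C)^p\leq\sum_{c\in C}\abs{H(c)}^p\leq\abs{Z}m^p\leq e^q\abs{C}m^p.\]
Thus $m\geq e^{-1/20}W_1(A,C)\geq0.95W_1(A,C)$, as claimed.

For $t\in(A-X)^p$ let $S_t=X\cap(A-t_1)\cap\cdots\cap(A-t_p)$. Given $x,y\in X$, the number of $t$ for which $x,y\in S_t$ is $\abs{(A-x)\cap(A-y)}^p=\abs{A}^pF(x-y)^p$. Hence
\begin{align*}
\sum_t\sum_{x,y\in S_t}\bigl(F(x-y)-0.95m\bigr)&=\abs{A}^p\abs{X}^2\bigl(\bbe_{x,y\in X}F(x-y)^{p+1}-0.95m^{p+1}\bigr)\\
&\geq0.05\,m^{p+1}\abs{A}^p\abs{X}^2,
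\end{align*}
again by H\"older's inequality. There are at most $M^p\abs{A}^p$ choices of $t$, so some non-empty $S=S_t$ satisfies
\[\abs{S}^2\bigl(W_2(A,S)-0.95m\bigr)\geq0.05\,m^{p+1}M^{-p}\abs{X}^2.\]
In particular $W_2(A,S)\geq0.95m\geq0.9W_1(A,C)$. Since $W_2(A,S)\leq1$ and $m\geq0.95/M$, the same inequality shows that $\abs{S}\geq M^{-O(q)}\abs{X}$.
\end{proof}

\section{Concluding the proof}\label{conclude}

It remains to find a translate of $A$ that is dense at two scales, and to apply the three lemmas in turn.

\begin{proof}[Proof of Proposition~\ref{prop}]
Let $B^{(0)}=B$. By Lemma~\ref{bohrlemma} we can choose regular Bohr sets $B^{(i+1)}=B^{(i)}_{\tau_i}$ with $\tau_i\in[\kappa/4,\kappa/2]$, for $i=0,1,2$. Then
\begin{equation}\label{nest}
B^{(i+1)}+B^{(i+1)}\subset B^{(i)}_\kappa.
\end{equation}
For $i=1,2$ we may assume that $\norm{1_A*\mu_{B^{(i)}}}_\infty<1.01\alpha$, as otherwise the second case holds. On the other hand, \eqref{inv} gives
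\[\bbe_{x\in B}1_A*\mu_{B^{(i)}}(x)=\inn{1_A,\mu_B*\mu_{B^{(i)}}}\geq\alpha-2M^{-2}\geq0.995\alpha.\]
There is thus an $x$ with $1_A*\mu_{B^{(1)}}(x)+1_A*\mu_{B^{(2)}}(x)\geq1.99\alpha$. For both $i=1$ and $i=2$, the set $A_i=(A-x)\cap B^{(i)}$ then has density between $0.98\alpha$ and $1.01\alpha$ in $B^{(i)}$.

Suppose that $a+a'=2a''$ has at least $\frac14\alpha\abs{A_1}\abs{A_2}$ solutions with $a,a'\in A_1$ and $a''\in A_2$. Then the first case holds, because $\abs{B^{(1)}}\geq\abs{B^{(2)}}\geq(\rho/M^9)^d\abs{G}$ by Lemma~\ref{bohrlemma}.

Otherwise $C=2\cdot A_2$ satisfies $\inn{1_{A_1}*1_{A_1},\mu_C}\leq\frac14\alpha\abs{A_1}$. We have $C\subset B^{(1)}_\kappa$ by \eqref{nest}, so Lemma~\ref{few} and the bound $\alpha\geq4/M$ give
\[W_1(A_1,C)\geq1.96\alpha-0.25\alpha-7\alpha^{1/2}/M\geq1.5\alpha.\]

Let $X=2\cdot B^{(3)}$, which is a regular Bohr set of rank $d$ and width at least $\rho/(64M^{12})$. By \eqref{nest} and regularity,
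\[\abs{A_1-X}\leq2\abs{B^{(1)}}\leq M\abs{A_1}\qquad\text{and}\qquad\abs{C+X-X}\leq2\abs{B^{(2)}}\leq M\abs{C}.\]
Lemma~\ref{sift}, with $q=\log M$, now provides $S\subset X$ of density at least $\exp(-O(\log^2M))$ such that $W_2(A_1,S)\geq1.35\alpha$. By \eqref{cs},
\[\frac{W_1(A_1,S)}{W_2(A_1,S)}\leq W_2(A_1,S)^{-1/2}\leq\alpha^{-1/2}.\]
We can therefore apply Lemma~\ref{riesz} to $S\subset X$ and $A_1$ with some $k\ll\alpha^{-1/2}\log^2M$; note that $k\leq M/2$ because $M$ is large. This yields a regular Bohr set $B'$, of rank at most $d+k$ and width in $[\rho/M^{18},\rho]$, such that
\[\norm{1_A*\mu_{B'}}_\infty\geq\norm{1_{A_1}*\mu_{B'}}_\infty\geq0.9\cdot1.35\alpha>1.01\alpha.\]
So the second case holds.
\end{proof}

This completes the proofs of Theorems~\ref{count} and \ref{main}.

\section{Concluding remarks}\label{remarks}

\subsection*{Higher powers of the logarithm}
The cost of Lemma~\ref{riesz} is high only when $W_1$ is much larger than $W_2$, and in that case a further application of Lemma~\ref{sift} greatly increases $W_2$. Raghavan \cite{Ra} iterates sifting for a similar purpose. Here it gives the following.

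\begin{theorem}
For every integer $r\geq2$, a set $A$ as in Theorem~\ref{main} satisfies
\[\abs{A}\ll_r\frac{(\log\log N)^{r(r+2)}}{(\log N)^r}N.\]
\end{theorem}
\begin{proof}
Take $M$ large in terms of $r$. In the proof of Proposition~\ref{prop}, continue the chain of Bohr sets as far as $B^{(r+1)}$. Put $X_j=2\cdot B^{(j+2)}$ and $S_1=S\subset X_1$, and write $W_i(\cdot)$ for $W_i(A_1,\cdot)$.

Given $S_j\subset X_j$, stop if $W_1(S_j)\leq2\alpha^{-1/r}W_2(S_j)$. If not, apply Lemma~\ref{sift} to $A_1$, $S_j$ and $X_{j+1}$, noting that $\abs{S_j+X_{j+1}-X_{j+1}}\leq2\abs{X_j}$. This gives $S_{j+1}\subset X_{j+1}$ with $W_2(S_{j+1})\geq\alpha^{-1/r}W_2(S_j)$. By induction,
\[W_2(S_j)\geq1.35\alpha^{1-(j-1)/r}\qquad\text{and}\qquad\abs{S_j}\geq\exp(-O_r(\log^{j+1}M))\abs{X_j}.\]
If we reach $j=r-1$ then $W_2(S_j)\geq\alpha^{2/r}$, and \eqref{cs} forces us to stop.

Applying Lemma~\ref{riesz} to the last set $S_j$ proves Proposition~\ref{prop} with $B'$ of rank at most $d+O_r(\alpha^{-1/r}\log^rM)$ and width at least $\rho/M^{O(r)}$. The iteration of Section~\ref{increments} then gives $T(A)\geq\exp(-O_r(\alpha^{-1/r}\log^{r+2}(2/\alpha)))$, and we finish as in Section~\ref{sketch}.
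\end{proof}

\subsection*{The limit of the method}
Each application of Lemma~\ref{sift} multiplies $q$ by about $\log(2/\alpha)$. For this reason no choice of $r$ makes our bound for the rank polynomial in $\log(2/\alpha)$, which is what a bound of Kelley--Meka strength requires. We do not know whether this loss can be avoided without returning to almost-periodicity.

\end{document}
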